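\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\symb}{symb}

\title[Symbol algebras and minimal rational tangents]{Varieties of minimal rational tangents on projective manifolds with prescribed symbol algebras}
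\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the minimal rational curves on a complex projective manifold are tangent to a distribution, their variety of minimal rational tangents (VMRT) at a general point is a subvariety $S\subset\BP\fg_1$, where $\fg=\fg_1\oplus\cdots\oplus\fg_k$ is the symbol algebra of the distribution. By a result of Hwang and Mok, $S$ is isotropic for the Lie bracket. We prove the converse for nonsingular connected $S$: for every $\fg$, of any depth $k$, and every such isotropic $S$, the pair $(\fg,S)$ occurs on a nonsingular projective equivariant compactification of the unipotent group of $\fg$. Hwang had realized the pairs of depth two on noncompact complex manifolds. We also determine the realizable pairs with $S$ nonsingular and disconnected, and show that nonsingularity cannot be dropped. The compactification is obtained by repeatedly blowing up a weighted projective space along the limit points of lines.
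\end{abstract}

\maketitle

\section{Introduction}

An embedded rational curve $C$ in an $n$-dimensional complex manifold $X$ is called \emph{unbendable} when its normal bundle splits as
\begin{equation}\label{e.p}
\sO_{\BP^1}(1)^{\oplus p}\oplus\sO_{\BP^1}^{\oplus(n-1-p)}.
\end{equation}
The tangent directions at $x\in C$ of the small deformations of $C$ through $x$ then fill a $p$-dimensional germ of a submanifold of $\BP T_xX$, the variety of minimal rational tangents (VMRT) of $C$ at $x$. This is the local form of the following notion of algebraic geometry.

\begin{definition}\label{d.vmrt}
Let $X$ be a connected nonsingular complex projective variety. Let $\sK$ be an irreducible component of the normalized space of rational curves on $X$ (\cite[II.2]{Ko96}), with universal $\BP^1$-bundle $\rho:\sU\to\sK$ and evaluation map $\mu:\sU\to X$. We call $\sK$ a \emph{family of minimal rational curves} if $\sK_x:=\mu^{-1}(x)$ is nonempty and projective for general $x\in X$. The tangent directions at such a point of the members of $\sK$ form a projective variety $\sC_x\subset\BP T_xX$, the \emph{VMRT} of $\sK$ at $x$.
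\end{definition}

Minimal rational curves are often tangent to a distribution $D\subset TX$. Put $D^0=0$, $D^1=D$ and $D^{i+1}=D^i+[D,D^i]$. Near a general point $x$ these are vector bundles, and the bracket of vector fields makes
$$\symb_x(D):=\bigoplus_{i\geq1}D^i_x/D^{i-1}_x$$
a graded nilpotent Lie algebra, the \emph{symbol algebra} of $D$. Its bracket on $D_x$ is the Levi tensor. Since $\sC_x\subset\BP D_x$, we obtain a pair of the following kind.

\begin{definition}\label{d.pair}
By a graded Lie algebra we mean a finite-dimensional one of the form $\fg=\fg_1\oplus\cdots\oplus\fg_k$. It is \emph{fundamental} if $\fg_1$ generates it. For a nonempty subvariety or submanifold $S\subset\BP\fg_1$, let $S^+\subset\fg_1$ be the cone over $S$ without its vertex, and write $T_v\subset\fg_1$ for its tangent space at a nonsingular point $v$. Let $\Aut(\fg,S)$ be the group of graded automorphisms of $\fg$ preserving $S$.
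\begin{itemize}
\item[(1)] We say that $S$ is \emph{isotropic} if $[v,T_v]=0$ for all such $v$.
\item[(2)] Let $\fg$ be fundamental and $S$ closed. The pair $(\fg,S)$ is \emph{realizable} if there exist $X$ and $\sK$ as in Definition \ref{d.vmrt} and an algebraic distribution $D$ on a dense Zariski open subset of $X$, tangent to the members of $\sK$, such that for general $x$ some graded isomorphism $\symb_x(D)\to\fg$ carries $\sC_x$ onto $S$.
\end{itemize}
\end{definition}

Hwang and Mok proved that the VMRT is always isotropic (\cite[Proposition 10]{HM98}). Hwang asked whether this is the only relation between the germ of the VMRT and the Levi tensor (\cite[Problem 6.3]{Hw12}, \cite[Question 1.2]{Hw22}). The global form of his question, for the whole symbol algebra, is the following.

\begin{question}\label{q.1}
Which pairs $(\fg,S)$ are realizable?
\end{question}

For $k=1$, a connected nonsingular $S$ is realized on the blowup of projective space along a copy of $S$ in a hyperplane (\cite[Example 5.6]{Hw12}). For the Heisenberg algebra, Hwang and Manivel \cite{HMa} treated Legendrian varieties attached to cubic forms. Hwang \cite{Hw22} then showed that every Legendrian germ is the VMRT of an unbendable curve on a complex contact manifold. The strongest earlier result that we know is in \cite{Hw23}, where he answers his question for the Levi tensor: when $k=2$, every nonsingular projective isotropic $S$ is the VMRT of minimal rational curves on a complex manifold, which is a partial compactification of the group of $\fg$. These results concern $k\leq2$, and for $k=2$ the manifolds constructed are not compact. We answer Question \ref{q.1} for every $k$ and every nonsingular $S$.

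\begin{theorem}\label{t.main}
Let $\fg$ be a fundamental graded Lie algebra and let $S\subset\BP\fg_1$ be a nonsingular closed subvariety. Then $(\fg,S)$ is realizable if and only if $S$ is isotropic and $\Aut(\fg,S)$ acts transitively on the set of connected components of $S$.

In that case, $X$ can be chosen so that all members of $\sK$ through a general point are unbendable, with $\dim X=\dim\fg$ if $S$ is connected and $\dim X=\dim\fg+1$ otherwise.
\end{theorem}

Let $G$ be the unipotent algebraic group with Lie algebra $\fg$. An \emph{$S$-line} is a coset $g\exp(\C v)$ with $g\in G$ and $v\in S^+$. For connected $S$, our $X$ is an equivariant compactification of $G$, meaning that $G\subset X$ is dense and open and that left translations extend to an action on $X$. For such compactifications we have a criterion with no smoothness assumption.

\begin{theorem}\label{t.equiv}
Let $\fg$ be a graded Lie algebra and let $S\subset\BP\fg_1$ be an irreducible closed subvariety. The following are equivalent.
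\begin{itemize}
\item[(1)] $S$ is nonsingular and isotropic.
\item[(2)] Some nonsingular projective equivariant compactification of $G$ has a family of minimal rational curves whose members meeting $G$ are exactly the closures of the $S$-lines.
\end{itemize}
\end{theorem}

The construction also applies to locally closed analytic $S$ (Theorem \ref{t.precise}). It extends the realization theorems of \cite{Hw22} and \cite{Hw23} to arbitrary depth, without using them. It shows too that every nonsingular projective Legendrian variety arises from complete rational curves on a quasi-projective contact manifold.

\begin{example}\label{x.quartic}
Let $S\subset\BP V$ be connected, nonsingular and closed. Let $\fl(S)$ be the quotient of the free Lie algebra on $V$ by the ideal generated by the spaces $[v,T_v]$. By Theorem \ref{t.main}, the algebras $\fg$ with $\fg_1=V$ that are realizable together with $S$ are exactly the finite-dimensional graded quotients of $\fl(S)$ by ideals in degrees $\geq2$. So $S$ occurs with a bracket-generating distribution modelled on such a $\fg$ in exactly the dimensions $n$ with $\dim V\leq n\leq\dim\fl(S)$.

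For instance, let $\fg_j$ be the space of $3\times3$ matrices that are symmetric and traceless for odd $j\leq k$, and antisymmetric for even $j\leq k$. With the commutator as bracket, truncated above degree $k$, this is a fundamental algebra. The rational normal quartic $\{[xx^t]: x\in\C^3,\ x^tx=0\}\subset\BP\fg_1$ is isotropic, because $xx^t$ annihilates $xw^t+wx^t$ on both sides when $x^tx=x^tw=0$. Hence this one curve is a VMRT spanning a bracket-generating distribution on projective manifolds of every dimension $n\geq5$.
\end{example}

A VMRT can be singular (\cite{CD}, \cite{HK}), and it is an open problem which singular varieties occur (\cite{Hw14}). Its normalization is always nonsingular, so one might expect this weaker condition to suffice in Theorem \ref{t.main}. It does not, whatever $X$ is allowed to be.

\begin{theorem}\label{t.sing}
Let $S$ be an irreducible subvariety of a projective space, with normalization $\nu:\tilde S\to S$. Suppose that the VMRT of a family of minimal rational curves is projectively isomorphic to $S$ at all general points. Assume one of the following.
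\begin{itemize}
\item[(a)] $H^0(\tilde S,T\tilde S\otimes\nu^*\sO(1))=0$.
\item[(b)] The group $\Gamma$ of projective automorphisms of the linear span of $S$ preserving $S$ is finite, and $S/\Gamma$ is not uniruled.
\end{itemize}
Then $\nu$ is bijective. If the members of the family through a general point are immersed, then $S$ is nonsingular.
\end{theorem}

This excludes, for example, every plane curve of degree $\geq5$ whose only singularity is one node. For irreducible $S$ satisfying (a) or (b), it follows that $(\fg,S)$ is realizable by immersed curves precisely when $S$ is nonsingular and isotropic. We do not settle Question \ref{q.1} for the remaining singular varieties, such as the nodal plane cubic.

One cannot ask for $X$ to be Fano in Theorem \ref{t.equiv}. Fano manifolds of a given dimension are bounded (\cite{KMM}), so their VMRT's have bounded degree, whereas for abelian $\fg$ every $S$ is isotropic. In the contact case, the recent classification of Fano contact manifolds (\cite{OAI}, \cite{HLW}; see \cite{Fu}) leaves only the adjoint varieties.

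The idea of completing the $S$-lines in a partial compactification of $G$ is Hwang's (\cite{Hw22}, \cite{Hw23}). Our method is to start from a weighted projective space containing $G$ and to blow up, $k$ times, the set of points at infinity of the $S$-lines. Separatedness and algebraicity are then automatic, and isotropy is used to identify the centers. The blowups are the dilatations of \cite[3.2]{BLR}, and the resulting charts resemble those of the deformation to the normal cone for filtered manifolds (\cite{HH}, \cite{LM}). Possibly singular compactifications of the Heisenberg group are constructed in \cite{FH} from different data. Conditions like (a) are used to control conic connections in \cite{Hw10} and \cite{HL}, and injectivity of the tangent map is studied under other hypotheses in \cite{KK}.

Section \ref{s.prelim} collects known facts, and Section \ref{s.const} proves Theorem \ref{t.sing}. Section \ref{s.lines} contains the construction and the proofs of Theorems \ref{t.main} and \ref{t.equiv}. Two local computations needed there are left to Section \ref{s.coordi}.

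\section{Preliminaries on rational curves and affine blowups}\label{s.prelim}

In the next proposition, (1) is standard (\cite[II.1--3 and IV.2.9]{Ko96}), (2) is from \cite[Theorems 3.3 and 3.4]{Ke}, and (3) is \cite[Theorem 1]{HM04}.

\begin{proposition}\label{p.facts}
For a family $\sK$ of minimal rational curves on $X$, there is a dense Zariski open subset $X'\subset X$ with the following properties.
\begin{itemize}
\item[(1)] The members meeting $X'$ are free, $\mu$ is smooth along them, and $\mu$ is projective over $X'$. A general member is immersed, with normal bundle (\ref{e.p}). For $x\in X'$, the fiber $\sK_x$ is nonsingular of pure dimension $p$. Its points are the isomorphism classes of normalization maps $f:(\BP^1,0)\to(X,x)$ of members. If $f$ is an immersion with normal bundle $N$, then $T_f\sK_x=H^0(\BP^1,N\otimes{\bf m}_0)$.
\item[(2)] Every $f\in\sK_x$ is immersive at $0$. Its tangent direction defines a finite morphism $\tau:\mu^{-1}(X')\to\BP TX'$.
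\item[(3)] The restriction $\tau_x:\sK_x\to\sC_x$ is birational, hence is the normalization of $\sC_x$.
\end{itemize}
\end{proposition}

We recall the result of \cite[Proposition 10]{HM98} with its short proof.

\begin{proposition}\label{p.HM}
Let $C$ be an immersed rational curve with normal bundle (\ref{e.p}). Let $D$ be a distribution near a smooth point $x\in C$, tangent to all small deformations of $C$. Then the Levi tensor of $D$ vanishes on the affine tangent space of the VMRT at $[T_xC]$.
\end{proposition}

\begin{proof}
The deformations of $C$ fixing a second point sweep out a submanifold $\Sigma$ near $x$. At a point $z$ of such a deformation $C'$, the space $T_z\Sigma$ is the fiber of the positive part $\sO(2)\oplus\sO(1)^{\oplus p}$ of $TX|_{C'}$. This fiber is also the affine tangent space of the VMRT at $[T_zC']$, so it lies in $D_z$. Thus $\Sigma$ is tangent to $D$, and the Levi tensor vanishes on $T_x\Sigma$.
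\end{proof}

\begin{definition}\label{d.blow}
Let $M$ be a complex manifold, $H\subset M$ a closed nonsingular hypersurface and $Z\subset H$ a closed submanifold. The \emph{affine blowup} $M'\to M$ along $Z$ is the blowup of $Z$ in $M$ with the closure of the preimage of $H\setminus Z$ removed. Let $H'\subset M'$ be the preimage of $H$. Then $H'$ lies over $Z$, and $M'\setminus H'=M\setminus H$.
\end{definition}

\begin{lemma}\label{l.blow}
In Definition \ref{d.blow}, the following hold.
\begin{itemize}
\item[(1)] Let $(w,w',s)$ be coordinates on an open set $\Omega\subset M$ with $H=\{s=0\}$ and $Z=\{w'=0,\ s=0\}$. Then $(w,w'/s,s)$ identifies the preimage of $\Omega$ with $\{(w,\eta,s):(w,s\eta,s)\in\Omega\}$, and $H'=\{s=0\}$.
\item[(2)] Let $f$ be a holomorphic map from a manifold to $M$, transversal to $H$ and sending $f^{-1}(H)$ into $Z$. Then $f$ lifts uniquely to $M'$, and the lift is transversal to $H'$.
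\item[(3)] A group action on $M$ preserving $H$ and $Z$ lifts to $M'$.
\end{itemize}
If the data are algebraic, so are $M'$ and the lifts.
\end{lemma}

\begin{proof}
Part (1) is the usual chart of a blowup, and (3) is its functoriality. In (2), the functions $w'\circ f$ vanish on the reduced divisor $\{s\circ f=0\}$, so they are divisible by $s\circ f$.
\end{proof}

\section{Minimal rational curves of constant direction}\label{s.const}

We keep the notation of Proposition \ref{p.facts}.

\begin{lemma}\label{l.const}
Let $O\subset X'$ be a Euclidean open set and let $\theta:TO\to V$ be a holomorphic trivialization of its tangent bundle. Suppose that
$$q:=\BP\theta\circ\tau:\mu^{-1}(O)\to\BP V$$
is locally constant on the fibers of $\rho$. Then $\tau_x$ is injective for $x\in O$. Moreover, $\tau_x$ is immersive at every $f\in\sK_x$ that is an immersion of $\BP^1$.
\end{lemma}

\begin{proof}
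For $w\in V$, let $\varphi^w_t$ be the local flow of the vector field $\theta^{-1}(w)$. If $f\in\sK_x$ and $q(f)=[w]$, the assumption says that the branch of $f$ at $0$ is the orbit $t\mapsto\varphi^w_t(x)$. This branch determines $f$ up to isomorphism, so $\tau_x$ is injective.

Let $f$ be an immersion and let $\xi\in T_f\sK_x$ be killed by $\rd\tau_x$. Choose a holomorphic arc $f_r$ in $\sK_x$ tangent to $\xi$ at $r=0$. We can lift $q(f_r)$ to an arc $w(r)\in V$ with $w'(0)=0$. Near the marked point, $f_r$ is a reparametrization of $t\mapsto\varphi^{w(r)}_t(x)$, whose derivative in $r$ vanishes at $r=0$. So the section of the vector bundle $N$ representing $\xi$ vanishes near $0$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sing}]
Regard $S$ as a subvariety of $\BP V$ with $\dim V=\dim X$. The pairs consisting of a point $x$ and a linear isomorphism $T_xX\to V$ carrying $\sC_x$ onto $S$ form a constructible set dominating $X$. By generic smoothness, this set has a holomorphic section $\theta$ over some nonempty Euclidean open set $O\subset X'$. As $\tau_x$ is isomorphic to $\nu$, it suffices to check the assumption of Lemma \ref{l.const}.

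Assume (a). The map $(\mu,q):\mu^{-1}(O)\to O\times S$ is finite and bimeromorphic, and its source is nonsingular. It is therefore the normalization, so $\mu^{-1}(O)\cong O\times\tilde S$. The differential of $\mu$ identifies the line bundle ${\rm Ker}(\rd\rho)$ with $q^*\sO(-1)$. Projecting ${\rm Ker}(\rd\rho)$ to $T\tilde S$ gives, for each $x\in O$, a homomorphism $\nu^*\sO(-1)\to T\tilde S$. This is zero by (a), so $\rd q$ vanishes on ${\rm Ker}(\rd\rho)$.

Assume (b). For general $x$ and $f\in\sK_x$, the class in $S/\Gamma$ of the image of $\tau(f)$ under a projective isomorphism $\sC_x\to S$ does not depend on the isomorphism. The resulting map has constructible graph, so it is a dominant rational map $\sU\dashrightarrow S/\Gamma$. It contracts the general fiber of $\rho$, since otherwise $S/\Gamma$ would be uniruled. As $\Gamma$ is finite, $\rd q$ vanishes on ${\rm Ker}(\rd\rho)$ on a dense subset of $\mu^{-1}(O)$, hence everywhere.
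\end{proof}

\section{Lines on a graded nilpotent group}\label{s.lines}

Fix a graded Lie algebra $\fg=\fg_1\oplus\cdots\oplus\fg_k$ of dimension $n$. Until the end of the proof of Theorem \ref{t.precise}, let $S\subset\BP\fg_1$ be an isotropic locally closed complex submanifold of pure dimension $p$.

\begin{definition}\label{d.G}
For $y\in\fg$, write $y_i$ for its component in $\fg_i$. For $g\in G$, put $\bar g:=(\log g)_1$, so that $g\mapsto\bar g$ is a homomorphism. For $s\in\C$, let $\delta_s$ denote both the endomorphism $y\mapsto\sum s^iy_i$ of $\fg$ and the corresponding endomorphism of $G$. Let $D\subset TG$ be the left-invariant distribution with $D_e=\fg_1$. The $S$-lines are tangent to $D$. If $\fg$ is fundamental, it is the symbol algebra of $D$ at every point.
\end{definition}

\begin{definition}\label{d.P}
Let $P$ be the weighted projective space obtained as the quotient of $(G\times\C)\setminus\{(e,0)\}$ by the $\C^\times$-action $c\cdot(g,s)=(\delta_cg,cs)$. Write $[g:s]$ for its points. We embed $G$ in $P$ by $g\mapsto[g:1]$, and $\BP\fg_1$ by $[v]\mapsto[\exp v:0]$. Graded automorphisms of $\fg$ act on $P$. Left translations extend to the action
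$$h\cdot[g:s]=[\delta_s(h)\,g:s],$$
which fixes $P\setminus G$ pointwise.

For a nonzero linear form $\lambda$ on $\fg_1$, the open set $\{\lambda(\bar g)\neq0\}\subset P$ is isomorphic to the affine space $\{g\in G:\lambda(\bar g)=1\}\times\C$. Consequently
$$X_0:=\big(G\cup\{[g:0]:\bar g\neq0\}\big)\setminus(\overline S\setminus S)$$
is a nonsingular invariant open subset of $P$. The complement $H_0:=X_0\setminus G$ is a nonsingular hypersurface, and $S$ is closed in it.

Let $L\to S$ be the $\BP^1$-bundle $\BP(\sO_S(-1)\oplus\sO_S)$. Its points over $\sigma\in S$ are written $[v:s]$, with $v$ in the line $\sigma$ and $s\in\C$. Let $S_\infty\subset L$ be the section $s=0$. Define
$$\varepsilon_0:G\times L\to X_0,\qquad(g,[v:s])\mapsto[\delta_s(g)\exp v:s].$$
For $s\neq0$ the image is $g\exp(v/s)$, and for $s=0$ it is $\sigma\in S$. Thus $\varepsilon_0$ parametrizes the completed $S$-lines. It is equivariant and transversal to $H_0$.
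\end{definition}

\begin{notation}\label{n.chart}
Fix $v_0\in S^+$. Choose a linear form $\lambda$ on $\fg_1$ with $\lambda(v_0)=1$, and a complement $B_1\subset{\rm Ker}(\lambda)$ of $T_{v_0}$ in $\fg_1$. Then
$$B:=B_1\oplus\fg_2\oplus\cdots\oplus\fg_k$$
is an ideal of $\fg$. Parametrize $S^+\cap\{\lambda=1\}$ near $v_0$ by $v(u)$, with $u$ in a ball $\Delta\subset\C^p$. Take $\Delta$ so small that $u\mapsto v(u)\bmod B_1$ is an open embedding into $\{\lambda=1\}/B_1$. In particular, $\fg=B\oplus T_{v(u)}$ for all $u\in\Delta$. The map
$$B\times\Delta\times\C\to P,\qquad(z,u,s)\mapsto[\exp(z)\exp(v(u)):s]$$
is an open embedding. Indeed, for $g$ with $\lambda(\bar g)=1$, the class of $\bar g$ modulo $B_1$ determines $u$, and then $z=\log(g\exp(-v(u)))\in B$.

Restrict $z_1$ to a small ball around $0$ and shrink $\Delta$. The image $\Omega$ is then contained in $X_0$, with $S\cap\Omega=\{z=0,\ s=0\}$. We call $\Omega$ an \emph{adapted chart}. Finally, for $y\in B$, $u\in\Delta$ and $s\neq0$, put
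\begin{equation}\label{e.Phi}
\Phi(y,u,s):=\exp(y)\exp(v(u)/s)=[\exp(\delta_sy)\exp(v(u)):s]\in G.
\end{equation}
\end{notation}

The following is the key point, and is proved in Section \ref{s.coordi}.

\begin{proposition}\label{p.key}
Near each point of $G\times\Delta\times\{0\}$ in $G\times\Delta\times\C$, there are holomorphic functions $Y,a,b$ of $(g,u,s)$, with values in $B$, $\C^p$ and $\C$ respectively, such that for $s\neq0$,
$$g\exp(v(u)/s)=\Phi\Big(Y,\ u+sa,\ \frac{s}{1+sb}\Big).$$
At $s=0$, the function $Y$ is given by the unique decomposition $g=\exp(Y)\exp(w)$ with $Y\in B$ and $w\in T_{v(u)}$.
\end{proposition}

\begin{proposition}\label{p.tower}
There are complex manifolds $X_0,X_1,\ldots,X_k$, each containing $G$ as the complement of a nonsingular hypersurface $H_j$, with the following properties.
\begin{itemize}
\item[(1)] The map $\varepsilon_0$ lifts to a holomorphic map $\varepsilon_j:G\times L\to X_j$ transversal to $H_j$, and $Z_j:=\varepsilon_j(G\times S_\infty)$ is a closed submanifold of $H_j$.
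\item[(2)] $X_{j+1}$ is the affine blowup of $X_j$ along $Z_j$.
\item[(3)] Over an adapted chart, $z^{(j)}_i:=z_i/s^{\min(i,j)}$ for $1\leq i\leq k$, together with $u$ and $s$, are coordinates on $X_j$, in which
$$H_j=\{s=0\},\qquad Z_j=\{s=0,\ z_i^{(j)}=0\mbox{ for }i>j\}.$$
\end{itemize}
The actions of $G$ and $\Aut(\fg,S)$ lift to each $X_j$. If $S$ is closed, all these objects are algebraic.
\end{proposition}

\begin{proof}
Suppose that $X_j$ and $\varepsilon_j$ have been constructed, with the coordinates in (3). By (\ref{e.Phi}), the point $\Phi(y,u,s)$ has coordinates
$$z_i^{(j)}=s^{\,i-\min(i,j)}y_i,\quad u,\quad s.$$
Let $s$ tend to $0$ in Proposition \ref{p.key}. We find that $\varepsilon_j(g,[v(u):0])$ is the point with coordinates $u$, $s=0$ and
$$z_i^{(j)}=Y_i(g,u,0)\ \mbox{ for }i\leq j,\qquad z_i^{(j)}=0\ \mbox{ for }i>j.$$
As $g$ varies, $Y(g,u,0)$ takes every value in $B$. Also, the point at infinity of an $S$-line lies over its direction in $S\subset X_0$, so only the directions $[v(u)]$ contribute to $Z_j$ over $\Omega$. This gives the equations of $Z_j$ in (3).

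Since $Z_j$ lies over $S$, which is closed in $X_0$ and covered by adapted charts, $Z_j$ is a closed submanifold. It is invariant because $\varepsilon_j$ is equivariant. Lemma \ref{l.blow} now provides $X_{j+1}$, $\varepsilon_{j+1}$, the actions and the coordinates $z^{(j+1)}$.

If $S$ is closed, then $X_0$ and $\varepsilon_0$ are algebraic. When $X_j$ and $\varepsilon_j$ are algebraic, $Z_j$ is constructible and closed in the Euclidean topology, hence Zariski closed. So $X_{j+1}$ and $\varepsilon_{j+1}$ are algebraic as well.
\end{proof}

Put $X_S:=X_k$ and $E:=H_k$. Since $z^{(k)}=y$ at the point $\Phi(y,u,s)$, the functions $(y,u,s)$ are coordinates on $X_S$ along $E$. The closure of an $S$-line in $X_S$ is an embedded $\BP^1$ meeting $E$ transversally at one point. The next proposition is also proved in Section \ref{s.coordi}.

\begin{proposition}\label{p.bundle}
The manifold $X_S$ has the following properties.
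\begin{itemize}
\item[(1)] The closure of every $S$-line has normal bundle (\ref{e.p}).
\item[(2)] If the rank of $(\ad v)^j|_{\fg_1}$ is locally constant on $S^+$ for each $j\geq1$, then $D$ extends to a vector subbundle of $TX_S$.
\item[(3)] If $\fg$ is the Heisenberg algebra of dimension $2m+1$ and $p=m-1$, then $D$ extends to a contact structure on $X_S$.
\end{itemize}
\end{proposition}

The condition in (2) can always be achieved by passing to a dense open subset of $S$. We can now state the precise form of the existence theorem.

\begin{theorem}\label{t.precise}
Let $\fg$ be a graded Lie algebra and let $S\subset\BP\fg_1$ be an isotropic locally closed complex submanifold of pure dimension $p$.
\begin{itemize}
\item[(1)] The closure $C\subset X_S$ of an $S$-line of direction $\sigma$ is unbendable, and all its small deformations are closures of $S$-lines. Its VMRT at any $x\in C\cap G$ is the left translate of the germ of $S$ at $\sigma$.
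\item[(2)] Suppose that $S$ is closed. Then $X_S$ is Zariski open in a nonsingular projective variety $\overline X_S$ to which the actions of $G$ and $\Aut(\fg,S)$ extend. For each connected component $S'$ of $S$, there is a family of minimal rational curves on $\overline X_S$ whose members meeting $G$ are exactly the closures of the $S'$-lines.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{p.bundle}, the curve $C$ is unbendable. So the Douady space of $X_S$ is nonsingular of dimension $n-1+p$ at $[C]$. Take an adapted chart at $\sigma$. The closures of the lines $g\exp(\C v(u))$ with $\lambda(\bar g)=0$ and $u\in\Delta$ are pairwise distinct. They form a holomorphic family of dimension $n-1+p$ that contains $C$. An injective holomorphic map between manifolds of equal dimension is open, so this family contains all small deformations of $C$. The statement on the VMRT follows.

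(2) Put $P_0:=P$, and let $P_{j+1}$ be the blowup of $P_j$ along the Zariski closure of $Z_j$. Inductively, $P_j$ is a projective variety containing $X_j$ as a Zariski open subset, and both groups act on it. Let $\overline X_S\to P_k$ be a functorial resolution of singularities. It is projective, it is an isomorphism over the nonsingular locus, and actions of algebraic groups lift to it (\cite[Theorem 3.36 and Proposition 3.9.1]{Ko07}).

The completed $S'$-lines define a morphism $\kappa$ from $G\times S'$ to the space of rational curves on $\overline X_S$. Its image is irreducible, and open by (1). So it is dense in an irreducible component $\sK$.

Let $C'$ be a member of $\sK$ through a point $x\in G$. By density, we can find $S'$-lines whose closures $C_i$ converge to $C'$ in $\sK$, and points $x_i\in C_i$ converging to $x$. For large $i$ we have $x_i\in G$, so $[C_i]=\kappa(x_i,\sigma_i)$ for some $\sigma_i\in S'$. As $S'$ is compact, a subsequence of $(\sigma_i)$ has a limit $\sigma$, and then $[C']=\kappa(x,\sigma)$.

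Thus every member meeting $G$ is the closure of an $S'$-line. For $x\in G$, the quasi-projective variety $\sK_x$ is a continuous image of $S'$, hence projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.equiv}]
Theorem \ref{t.precise} shows that (1) implies (2).

Conversely, let $X$ and $\sK$ be as in (2). Since $G$ is affine, $\p X:=X\setminus G$ is a divisor, which we take reduced. As $\mu$ is smooth along free members, $\mu^{-1}(\p X)$ is reduced there. By generic smoothness, a general member meets $\p X$ transversally. Its normalization has only one point over $\p X$, so the members have degree $1$ on $\p X$. It follows that the normalization of any member meeting $G$ is immersive at its point at infinity, and hence everywhere.

Apply Lemma \ref{l.const} with $\theta$ the left Maurer--Cartan form. It shows that $\tau_x$ is an embedding for general $x$. So $S\cong\sC_x\cong\sK_x$ is nonsingular. Finally, Proposition \ref{p.HM} applied to $D$ shows that $S$ is isotropic.
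\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Suppose that $(\fg,S)$ is realized on $X$. Then $S$ is isotropic by Proposition \ref{p.HM}, and has pure dimension $p$ by Proposition \ref{p.facts}. Assume that $S=S'\sqcup S''$, where $S'$ and $S''$ are nonempty $\Aut(\fg,S)$-invariant unions of components. For general $x$, the corresponding decomposition of $\sC_x$ does not depend on the choice of the isomorphism $\symb_x(D)\to\fg$. Varying $x$, we obtain two disjoint constructible subsets of dimension $\dim X+p$ in $\tau(\mu^{-1}(X'))$. This is impossible, as the latter variety is irreducible of that dimension.

Conversely, let $S$ satisfy the two conditions. If $S$ is connected, Theorem \ref{t.precise} realizes $(\fg,S)$ on $\overline X_S$.

Otherwise, choose a finite subgroup $\Gamma$ of the linear algebraic group $\Aut(\fg,S)$ that meets all its connected components (\cite[Lemme 5.11]{BS}). Then $\Gamma$ acts transitively on the components of $S$. The fundamental group of a compact Riemann surface of large genus surjects onto $\Gamma$. So $\Gamma$ acts freely on a connected nonsingular projective curve $R$. Put
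$$X:=(\overline X_S\times R)/\Gamma,$$
and let $\pi:\overline X_S\times R\to X$ be the quotient map. It is finite and \'etale, and it embeds each $\overline X_S\times\{r\}$. The distribution $D$, viewed on $G\times R$, descends to $\pi(G\times R)$ with symbol algebra $\fg$.

Let $\sK'$ be the family of Theorem \ref{t.precise} for one component $S'$ of $S$. Rational curves and their deformations lift along $\pi$. So the image of $\sK'\times R$ is an irreducible component $\sK$ of the space of rational curves on $X$. For $(g,r)\in G\times R$, its members through $\pi(g,r)$ are the images of the completed $S'$-lines through the points $(\gamma g,\gamma r)$, $\gamma\in\Gamma$. By transitivity, these are the images of all the completed $S$-lines through $(g,r)$. They are unbendable and parametrized by $S$. Hence $\sK$ is a family of minimal rational curves realizing $(\fg,S)$.
\end{proof}

\section{Computation in coordinates on the nilpotent group}\label{s.coordi}

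It remains to prove Propositions \ref{p.key} and \ref{p.bundle}. We use Notation \ref{n.chart}. Both proofs rest on the following consequence of isotropy.

\begin{lemma}\label{l.exp}
If $\gamma(r)$ is a smooth path in $S^+$, then
$$\Big(\frac{\rd}{\rd r}\exp\gamma\Big)\exp(-\gamma)=\dot\gamma.$$
\end{lemma}

\begin{proof}
The left side is $\sum_{j\geq0}(\ad\gamma)^j\dot\gamma/(j+1)!$. We have $[\gamma,\dot\gamma]=0$, because $\dot\gamma\in T_\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key}]
For $a\in\C^p$, $b\in\C$, $u\in\Delta$ and $s$ near $0$, put
$$\xi(r):=b\,v(u+rsa)+(1+rsb)\,\rd v_{u+rsa}(a),\qquad 0\leq r\leq1.$$
Let $h(a,b,u,s)\in G$ be the value at $r=1$ of the solution of $\dot hh^{-1}=\xi(r)$ starting at $e$. It is holomorphic in $(a,b,u,s)$, including at $s=0$. There $\xi$ is constant in $r$, so
\begin{equation}\label{e.h0}
h(a,b,u,0)=\exp\big(b\,v(u)+\rd v_u(a)\big).
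\end{equation}
For small $s\neq0$, we have $\xi=\dot\gamma$ for the path $\gamma(r)=(s^{-1}+rb)\,v(u+rsa)$ in $S^+$. By Lemma \ref{l.exp}, $h=\exp(\gamma(1))\exp(-\gamma(0))$. Therefore
\begin{equation}\label{e.h}
\exp(y)\,h(a,b,u,s)\exp(v(u)/s)=\Phi\Big(y,\ u+sa,\ \frac{s}{1+sb}\Big)
\end{equation}
for all $y\in B$.

The map $(y,w)\mapsto\exp(y)\exp(w)$ is a biholomorphism $B\times T_{v(u)}\to G$. Indeed, $w$ must be the component of $\bar g$ in $T_{v(u)}$ for the decomposition $\fg_1=B_1\oplus T_{v(u)}$, and then $\log(g\exp(-w))\in B$. Also, $(a,b)\mapsto b\,v(u)+\rd v_u(a)$ is a linear isomorphism onto $T_{v(u)}$. By (\ref{e.h0}) and the implicit function theorem, the equation
$$\exp(y)\,h(a,b,u,s)=g$$
can be solved for $(y,a,b)$ holomorphically in $(g,u,s)$, near any point with $s=0$. Substituting the solution in (\ref{e.h}) proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.bundle}]
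Write $v=v(u)$. For $s\neq0$, identify $\fg$ with the tangent space at $\Phi(y,u,s)$ by
\begin{equation}\label{e.triv}
\xi\ \mapsto\ \frac{\rd}{\rd r}\Big|_{r=0}\exp(y)\exp(r\xi)\exp(v/s).
\end{equation}
Since $B$ is a subalgebra, the coordinate vector fields of $y$ become a basis of $B$ depending holomorphically on $y$ alone. By Lemma \ref{l.exp}, the other coordinate vector fields are
\begin{equation}\label{e.frame}
\frac{\p}{\p u_i}=\frac1s\,\frac{\p v}{\p u_i},\qquad\frac{\p}{\p s}=-\frac1{s^2}\,v.
\end{equation}
Thus a constant basis of $B$, together with (\ref{e.frame}), is a frame of $TX_S$ along $E$.

(1) By the action of $G$, we may assume that the line is $\exp(\C v)$. Its closure $C$ is given in the chart by $y=0$ and a fixed value of $u$. Along it, (\ref{e.triv}) is the trivialization by right translations, which is defined on the whole of $C\cap G$. Consider the constant sections given by $v$, by the $\p v/\p u_i$ and by a basis of $B$. By (\ref{e.frame}), they are $-s^2$, $s$ and $1$ times the members of a frame at infinity. Hence
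$$TX_S|_C\cong\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus(n-1-p)},$$
where the first summand is $TC$.

(2) Under (\ref{e.triv}), the distribution $D$ becomes
$$e^{(\ad v)/s}\fg_1=T_v\oplus e^{(\ad v)/s}B_1.$$
The first summand is spanned by the vector fields (\ref{e.frame}), and the second lies in the ideal $B$. So it suffices to extend the second summand across $s=0$, as a subbundle of the trivial bundle with fiber $B$.

Since $\ad v$ kills $T_v$, the assumption implies that the spaces $B_1\cap{\rm Ker}(\ad v(u))^j$ form a flag of vector bundles on $\Delta$. Choose a local frame $w_\alpha(u)$ of $B_1$ adapted to this flag. Let $d_\alpha$ be the largest integer with $(\ad v)^{d_\alpha}w_\alpha\neq0$. The sections $s^{d_\alpha}e^{(\ad v)/s}w_\alpha$ are holomorphic at $s=0$, with values
$$(\ad v)^{d_\alpha}w_\alpha/d_\alpha!\ \in\ \fg_{d_\alpha+1}.$$
For each fixed value of $d_\alpha$, these vectors are linearly independent by the choice of the frame. For different values they lie in different degrees. Hence the sections span a subbundle.

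(3) Identify $\fg_2$ with $\C$, and let $\Theta$ be the left-invariant $1$-form given by the projection $\fg\to\fg_2$. Under (\ref{e.triv}),
$$\Theta(\xi)=\xi_2-s^{-1}[v,\xi_1].$$
It vanishes on $T_v$, and $[v,\cdot]$ is nonzero on $B_1$. So $s\Theta$ is holomorphic and nowhere zero along $E$, and its kernel extends $D$.

The form $\Theta\wedge(\rd\Theta)^m$ is a left-invariant volume form. It is constant in the trivialization (\ref{e.triv}), because $\det e^{(\ad v)/s}=1$. By (\ref{e.frame}), it is a nowhere vanishing holomorphic form divided by $s^{p+2}=s^{m+1}$. Therefore
$$s\Theta\wedge(\rd(s\Theta))^m=s^{m+1}\,\Theta\wedge(\rd\Theta)^m$$
is nowhere zero along $E$.
\end{proof}

\end{document}
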